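\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\Viet}{\mathcal{V}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Sc}{\mathsf{Sc}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\lrg}{\mathsf{large}}
\newcommand{\sml}{\mathsf{small}}

\title{Fine's Canonicity Problem for Intermediate Logics\\ through Vietoris Hyperspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper we show that the converse of Fine's canonicity theorem fails for intermediate logics. We construct a finitely axiomatizable, locally tabular intermediate logic which is canonical, but is not the logic of any first-order definable class of Kripke frames. The proof analyses Esakia spaces one Vietoris step at a time, and rests on a counting principle which survives the passage from finite powersets to hyperspaces, but not the passage to ultraproducts. We also obtain: (1) a finitely axiomatizable counterexample among the extensions of $\mathsf{S4}$; (2) a counterexample of depth three, which is the least possible depth; (3) an intermediate logic which is strongly Kripke complete but not canonical.
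\end{abstract}

\tableofcontents

\section{Introduction}

Canonical models are the usual tool for proving Kripke completeness of modal and intermediate logics. In a typical application one checks that the canonical frame satisfies some first-order condition which guarantees the validity of the axioms. Fine \cite{Fine75} showed that first-order conditions always lead to canonicity: the logic of an elementary class of frames is canonical. He asked whether the converse holds. The theorem applies to intermediate logics as well (see \cite[Chapter 10]{CZ}), so that for these we have the implications
\[
\text{elementarily determined}\ \Longrightarrow\ \text{canonical}\ \Longrightarrow\ \text{strongly Kripke complete}.
\]
Whether such implications can be reversed has been studied at length. The results closest to ours are the following:
\begin{enumerate}
\item The converse of Fine's theorem holds for transitive subframe logics \cite{Fine85} and cofinal subframe logics \cite{Zak96}.
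\item It fails for modal logics in general. Goldblatt, Hodkinson and Venema \cite{GHV04} proved this using Erd\H{o}s' graphs of large girth and chromatic number, and in \cite{GHV03} they gave continuum many counterexamples, as well as counterexamples above $\mathsf{K4}$. These logics are presented by infinite lists of axioms. (For recent work on elementary modal logics see \cite{Tak26}.)
\item Wolter \cite{Wol96} found tense logics which are strongly complete but not canonical. For intermediate logics, Ghilardi and Miglioli \cite{GM99} gave criteria for refuting each of these two properties.
\end{enumerate}

To our knowledge, both converses have remained open for intermediate logics, and Fine's problem has remained open for extensions of $\mathsf{S4}$. One obstacle is that the intuitionistic language has neither complements nor non-trivial constants. It cannot name the parts of a frame, and a valuation may collapse the very points on which a combinatorial argument depends.

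Our main result is a negative solution of Fine's problem for intermediate logics, by means of finitely many axioms. The method shares its use of hyperspaces with Almeida's extension \cite{Alm} of Ghilardi's step-by-step construction \cite{Ghi92} to infinite spaces. There, the powerset used at each finite step is replaced by the Vietoris hyperspace, and the equations imposed at a step cut out a closed subspace of it. We use finitely many such steps, rather than their limit, and compare two ways in which a step can become infinite: as a hyperspace, which governs canonicity, and as an ultraproduct of finite powersets, which governs elementarity. This gives the following:
\begin{enumerate}
\item There is a finitely axiomatizable, locally tabular and decidable intermediate logic which is canonical and not elementarily determined (Theorem \ref{main}). Its least modal companion is a finitely axiomatizable counterexample above $\mathsf{S4}$ (Corollary \ref{s4}).
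\item There is a canonical intermediate logic of depth three which is not elementarily determined (Theorem \ref{three}), and there is none of depth two.
\item There is an intermediate logic of depth three which is strongly Kripke complete and not canonical (Theorem \ref{strong}).
\end{enumerate}
We owe to \cite{GHV04,GHV03} the general plan of finding finite frames whose ultraproduct refutes an axiom, while compactness supplies a degenerate witness for that axiom in canonical frames. The step which allows us to manage with finitely many axioms is Theorem \ref{extension}.

The paper is organized as follows. Section \ref{prelim} collects the background. Section \ref{scales} contains the combinatorial core, a result about closed families in a hyperspace. In Section \ref{logic} we express it by intuitionistic formulas and prove the main theorem. Section \ref{depth} deals with logics of depth three, and Section \ref{concl} lists some remaining questions.

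\section{Preliminaries}\label{prelim}

We assume familiarity with intermediate logics \cite{CZ} and Esakia duality \cite{Esa}. A \emph{frame} is a poset. We write $\up A$ and $\dn A$ for the upset and downset generated by $A$, and $\max X$ for the set of maximal points of $X$. The \emph{depth} of a point $x$ is the largest size of a chain in $\up x$. An \emph{Esakia space} is a Stone space with a partial order such that each $\up x$ is closed and $\dn U$ is clopen for each clopen $U$.

To treat both semantics at once, by a \emph{structure} we mean a frame or an Esakia space. Every subset of a frame is \emph{admissible}, while the admissible subsets of an Esakia space are the clopen ones. A valuation is admissible if its values are admissible upsets, and a map to a finite set is admissible if its fibres are. Validity in a structure refers to admissible valuations. We use the following standard facts.
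\begin{enumerate}
\item[(F1)] In an Esakia space $X$, the set $\max X$ is closed, every point lies below a maximal point, and each $\up x$ is an Esakia space. If $x\not\leq y$, some clopen upset contains $x$ and omits $y$.
\item[(F2)] A formula is valid in a structure if and only if, for every point $x$, it holds at $x$ under every admissible valuation on $\up x$.
\item[(F3)] There is a formula $\mathsf{bd}_n$ which is valid in a structure if and only if all points have depth at most $n$. Every logic containing $\mathsf{bd}_n$ is locally tabular.
\item[(F4)] Each finite rooted frame $F$ has a \emph{Jankov formula} $\chi(F)$, which is refuted in a structure if and only if some $\up x$ maps onto $F$ by an admissible p-morphism. This holds also for preordered frames.
\end{enumerate}

\begin{definition}
An intermediate logic $L$ is:
\begin{enumerate}
\item \emph{elementarily determined} if it is the logic of a first-order axiomatizable class of frames;
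\item \emph{canonical} if, whenever an Esakia space validates $L$, so does its underlying frame;
\item \emph{strongly Kripke complete} if, whenever $\varphi$ does not follow from a set $\Gamma$ in $L$, some point of a model on a frame validating $L$ forces $\Gamma$ and refutes $\varphi$.
\end{enumerate}
\end{definition}
Canonicity in this sense is equivalent to validity in the canonical frames over all sets of variables. In (3) we also allow any number of variables.

For a Stone space $Z$, let $\Viet(Z)$ be the set of closed subsets of $Z$, the empty set included. It is a Stone space, the \emph{Vietoris hyperspace}, under the topology generated by the clopen sets
\[
[U]=\{A: A\subseteq U\}\quad\text{and}\quad\langle U\rangle=\{A: A\cap U\neq\emptyset\},\qquad U\subseteq Z\text{ clopen}.
\]
As $c$ ranges over the continuous maps from $Z$ onto finite sets, the clopen sets $\{A': c[A']=c[A]\}$ form a neighbourhood base at $A$, and they decrease when $c$ is refined.

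The next lemma isolates a single step of the constructions in \cite[Sections 3 and 5]{Alm}. The description of the order by a map into a hyperspace goes back to Esakia \cite{Esa74}.

\begin{lemma}\label{step}
Let $X$ be an Esakia space, and let $Z$ be either a clopen subset of $X$ or the set $\max X$. Then the map
\[
\rho_Z:X\to\Viet(Z),\qquad y\mapsto \up y\cap Z
\]
is continuous. Hence it sends closed subsets of $X$ to closed subspaces of $\Viet(Z)$.
\end{lemma}
\begin{proof}
Since $[U]$ is the complement of $\langle Z\setminus U\rangle$, it is enough to show that $\rho_Z^{-1}\langle U\rangle=\dn U$ is clopen for $U$ clopen in $Z$. This is immediate when $Z$ is clopen. If $Z=\max X$, write $U=U'\cap Z$ with $U'$ clopen in $X$. Then $W=X\setminus\dn(X\setminus U')$ is a clopen upset with $W\cap Z=U$, and so $\dn U=\dn W$.
\end{proof}

We will refute elementarity by the following known argument (compare \cite{GHV04}).

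\begin{lemma}\label{ultra}
Let $F_n$ be a sequence of finite rooted frames validating $L$, and suppose that some ultraproduct $\prod_{\mathcal U}F_n$ does not validate $L$. Then $L$ is not the logic of any class of posets, or of preorders, which is closed under ultraproducts. In particular $L$ is not elementarily determined.
\end{lemma}
\begin{proof}
Suppose that $L$ is the logic of such a class $\mathcal K$. As $F_n$ refutes $\chi(F_n)$, this formula is not in $L$. By (F4) there are $G_n\in\mathcal K$, points $x_n\in G_n$, and p-morphisms from $\up x_n$ onto $F_n$. By \L o\'s' theorem, their ultraproduct is a p-morphism from a principal upset of $\prod_{\mathcal U}G_n\in\mathcal K$ onto $\prod_{\mathcal U}F_n$. So the latter validates $L$, a contradiction.
\end{proof}

Below, $\mathcal U$ is a fixed non-principal ultrafilter on the natural numbers and $\mathfrak c=2^{\aleph_0}$. Recall that the ultraproduct by $\mathcal U$ of finite sets whose sizes tend to infinity has cardinality $\mathfrak c$ \cite{CK}. We also need Bernstein's classical construction.

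\begin{lemma}\label{bernstein}
Let $\mathcal F$ be a family of at most $\mathfrak c$ subsets of $Z$, each of cardinality $\mathfrak c$, and let $k\geq1$ be finite. Then $Z$ is the union of $k$ disjoint sets, each of which meets every member of $\mathcal F$.
\end{lemma}
\begin{proof}
List $\mathcal F$ in order type at most $\mathfrak c$. At each stage fewer than $\mathfrak c$ points have been used, so we can choose $k$ unused points of the current member and put one in each part. Points never chosen go into the first part.
\end{proof}

\section{Scales on Stone Spaces}\label{scales}

\subsection{The Idea of the Construction and the Finite Case}

We begin with an informal account. Let $Z$ be a finite set and $m$ a number. Call $P\subseteq Z$ large if $|P|\geq m$, and small if $|P|<2^m$. Every set is large or small. Both properties have witnesses in the powerset of $Z$: a large set contains a set with at least $m$ points, and a small set avoids a set which misses fewer than $2^m$ points. So the dichotomy says that some witness lies inside $P$ or some witness lies outside $P$. This is the shape of the McKinsey axiom, which on its own is not canonical \cite{Gol91}.

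Now let $m$ tend to infinity. In an ultraproduct the witnesses are infinite, a Bernstein set splits all of them, and the dichotomy fails. In a hyperspace, by contrast, witnesses can converge to singletons. A set which is not large avoids these singletons, so it is covered by clopen sets each having ``fewer than $m$ points''. Any finitely many of these have together ``fewer than $2^m$ points'', and compactness yields a witness of smallness.

The statement about finitely many sets seems to require infinitely many axioms. We will derive it from statements about two sets, by comparing level $m$ with level $m-1$. Going down $k$ levels costs $k$ points, but allows us to take a union of $2^k$ sets.

\begin{definition}
A \emph{scale} on a set $Z$ consists of a set $\Lambda$ of \emph{levels}, a binary relation $\prec$ on $\Lambda$, and for each level $\ell$ two families $\cE_\ell,\cB_\ell$ of subsets of $Z$. A set $P\subseteq Z$ is \emph{$\ell$-large} if it contains a member of $\cE_\ell$, and \emph{$\ell$-small} if it is disjoint from a member of $\cB_\ell$.

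The scale is \emph{coherent over} a Boolean algebra $\mathcal A$ of subsets of $Z$ if, for all levels $\ell,\ell'$ and all $P,Q\in\mathcal A$:
\begin{enumerate}
\item[(S1)] there is a level $\ell''\prec\ell$;
\item[(S2)] if $\ell'\prec\ell$, $P$ is $\ell'$-large and $P\subsetneq Q$, then $Q$ is $\ell$-large;
\item[(S3)] if $\ell'\prec\ell$ and $P,Q$ are $\ell'$-small, then $P\cup Q$ is $\ell$-small;
\item[(S4)] $P$ is $\ell$-large or $\ell$-small.
\end{enumerate}
\end{definition}
Supersets of $\ell$-large sets are $\ell$-large, and subsets of $\ell$-small sets are $\ell$-small. The relation $\prec$ need not be an order.

\begin{example}\label{counting}
For $n\geq1$, the \emph{$n$-th counting scale} is defined on a set $Z_n$ with $2^{n+1}$ elements. Its levels are $-1,0,\dots,n$. We put $m-1\prec m$ for $0\leq m\leq n$, and also $0\prec-1$. Finally,
\[
\cE_m=\{A: |A|\geq m\},\qquad \cB_m=\{A: |Z_n\setminus A|<2^m\}.
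\]
Thus $P$ is $m$-large if and only if $|P|\geq m$, and $m$-small if and only if $|P|<2^m$. This scale is coherent over $\mathcal P(Z_n)$. For the exceptional pair $0\prec-1$, note that at both levels every set is large and only the empty set is small.
\end{example}

\subsection{Compact Scales}

\begin{definition}
A scale on a Stone space $Z$ is \emph{compact} if all the families $\cE_\ell$ and $\cB_\ell$ are closed subspaces of $\Viet(Z)$.
\end{definition}

The first lemma is a compactness argument of the kind used to prove Sahlqvist's theorem \cite{SV89}.

\begin{lemma}\label{approx}
Let $\ell$ be a level of a compact scale on $Z$.
\begin{enumerate}
\item A closed set which is not $\ell$-large is contained in a clopen set which is not $\ell$-large.
\item The union of a non-empty up-directed family of $\ell$-small clopen sets is $\ell$-small.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Suppose that every clopen $U$ containing the closed set $C$ is $\ell$-large. The closed sets $\cE_\ell\cap[U]$ then have the finite intersection property. A common member of them is contained in $C$, so $C$ is $\ell$-large.

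(2) As $U$ ranges over the family, the closed sets $\cB_\ell\cap[Z\setminus U]$ have the finite intersection property. A common member of them is disjoint from the union.
\end{proof}

\begin{theorem}\label{extension}
If a compact scale on $Z$ is coherent over the clopen subsets of $Z$, then it is coherent over $\mathcal P(Z)$.
\end{theorem}
\begin{proof}
Condition (S1) does not mention subsets of $Z$.

For (S2), let $\ell'\prec\ell$ and $A\subseteq P\subsetneq Q$ with $A\in\cE_{\ell'}$. Pick $z\in Q\setminus P$. If $Q$ is not $\ell$-large, then neither is the closed set $A\cup\{z\}$, nor, by Lemma \ref{approx}(1), some clopen $U\supseteq A\cup\{z\}$. Choose a clopen $U'$ with $A\subseteq U'\subseteq U\setminus\{z\}$. Then $U'$ is $\ell'$-large and $U'\subsetneq U$, which contradicts (S2) for clopen sets.

For (S3), let $\ell'\prec\ell$, and let $B,B'\in\cB_{\ell'}$ be disjoint from $P$ and $Q$ respectively. Consider all sets $U\cup U'$, where $U$ and $U'$ are clopen, $U\cap B=\emptyset$ and $U'\cap B'=\emptyset$. They are $\ell$-small by (S3) for clopen sets, they form an up-directed family, and they cover $P\cup Q$. So Lemma \ref{approx}(2) applies.

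It remains to prove (S4). Suppose that $P$ is not $\ell$-large. If $P$ is finite, then it is closed, and so it lies in a clopen set which is not $\ell$-large. That set is $\ell$-small, hence so is $P$.

Assume then that $P$ is infinite. By (S1), choose levels $\ell_0=\ell$ and $\ell_{k+1}\prec\ell_k$ for all $k$. Applying (S2) and (S3) repeatedly, we obtain for every $k$:
\begin{enumerate}
\item[(a)] if $A\subseteq Q$, $A$ is $\ell_k$-large and $Q\setminus A$ has at least $k$ points, then $Q$ is $\ell$-large;
\item[(b)] a union of at most $2^k$ sets (and at least one), each $\ell_k$-small, is $\ell$-small.
\end{enumerate}
For each $z\in P$ fix a clopen neighbourhood $U_z$ which is not $\ell$-large. This is possible by Lemma \ref{approx}(1), and if $z$ is isolated we take $U_z=\{z\}$. We claim that, \emph{for every $k$, the set $U_z$ is a union of at most $k+1$ clopen $\ell_k$-small sets.}

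If $z$ is isolated, then (a) with $Q=P$ shows that $\{z\}$ is not $\ell_k$-large. If $z$ is not isolated, then $U_z$ is infinite, so it can be partitioned into $k+1$ non-empty clopen pieces. Each piece omits at least $k$ points of $U_z$, so by (a) with $Q=U_z$ no piece is $\ell_k$-large. In both cases the claim follows from (S4) for clopen sets, applied at level $\ell_k$.

Given $z_1,\dots,z_r\in P$, choose $k$ with $r(k+1)\leq2^k$. By the claim and (b), the set $U_{z_1}\cup\dots\cup U_{z_r}$ is $\ell$-small. These finite unions form an up-directed family covering $P$, so $P$ is $\ell$-small by Lemma \ref{approx}(2).
\end{proof}

\section{A Finitely Axiomatizable Counterexample}\label{logic}

We now write down intuitionistic axioms which express coherence. As in Thomason's simulations of one modal language in another \cite{Tho74}, the parts of a frame are told apart by auxiliary points which they see. We have no constants to name such points, so we bound the number of maximal points and name these by negated variables.

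\subsection{Markings and Sorts}

Let
\[
\mathsf{top}=\bigvee_{i=0}^{9}\neg\Big(q_i\wedge\bigwedge_{j\neq i}\neg q_j\Big),
\]
where $j$ also ranges over $0,\dots,9$.

\begin{lemma}\label{top}
A structure in which every point lies below a maximal point validates $\mathsf{top}$ if and only if every point lies below at most nine maximal points.
\end{lemma}
\begin{proof}
If $\mathsf{top}$ fails at $x$, then for each $i$ some maximal point above $x$ forces $q_i$ and no other $q_j$. These ten points are distinct. Conversely, given ten maximal points above $x$, let $q_i$ be an admissible upset containing the $i$-th and none of the others.
\end{proof}

Fix variables $a_0,\dots,a_8$. Given a valuation, the \emph{type} of a point $y$ is $\tp(y)=\{i: y\not\Vdash\neg a_i\}$. For non-empty $T\subseteq\{0,\dots,8\}$ put
\[
\alpha_T=\bigwedge_{i\notin T}\neg a_i,\qquad \beta_T=\bigvee_{i\in T}\neg a_i.
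\]
Then $y$ has type $T$ if and only if $y\Vdash\alpha_T$ and $y\not\Vdash\beta_T$. For $1\leq k\leq8$ let $T_k=\{0,\dots,k\}$, and abbreviate $\alpha_{T_k},\beta_{T_k}$ to $\alpha_k,\beta_k$. Let $\mathcal T$ consist of $T_1,\dots,T_8$ and the nine singletons, and put
\[
\gamma=\bigvee_{T\in\mathcal T}(\alpha_T\to\beta_T).
\]
So $\gamma$ fails at $x$ exactly when every member of $\mathcal T$ is the type of a point of $\up x$.

\begin{definition}
A \emph{marking} of a rooted structure $X$ is an admissible valuation of $a_0,\dots,a_8$ under which $\gamma$ fails at the root. Its \emph{sorts} are the admissible sets $X_k=\{y:\tp(y)=T_k\}$, for $1\leq k\leq8$. The marking is \emph{flat} if every sort is an antichain.

The \emph{scale of the marking} is defined on $Z=X_1$. Its set of levels is $X_4\cup X_5$, and
\[
\cE_\ell=\{\up y\cap Z: y\in\up\ell\cap X_2\},\qquad \cB_\ell=\{\up y\cap Z: y\in\up\ell\cap X_3\}.
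\]
We put $\ell'\prec\ell$ if, for some $i\in\{0,1\}$, we have $\ell\in X_{4+i}$ and $\ell'\in X_{5-i}$, and some point of $X_{6+i}$ lies below both.
\end{definition}
The root always belongs to $X_8$. Two sorts of levels are used so that a point of $X_6\cup X_7$ can tell a level from its predecessor.

On a flat marking we can reason classically. The \emph{formulas of sort $k$} are built by $\wedge$, $\vee$ and a negation ${\sim}$ from $\top$, from variables of sort $k$, and from expressions $\Box_j\psi$ with $j<k$ and $\psi$ of sort $j$. We write $\varphi\Rightarrow\psi$ for ${\sim}\varphi\vee\psi$ and $\Diamond_j$ for ${\sim}\Box_j{\sim}$. A variable of sort $k$ denotes a subset of $X_k$. A formula of sort $k$ is evaluated classically at the points $y\in X_k$, where $\Box_j$ quantifies over $\up y\cap X_j$.

Translate formulas of sort $k$ into intuitionistic formulas by leaving variables, $\top$, $\wedge$ and $\vee$ unchanged, and putting
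\[
({\sim}\varphi)^*=\varphi^*\to\beta_k,\qquad (\Box_j\psi)^*=\alpha_j\to(\psi^*\vee\beta_j).
\]

\begin{lemma}\label{translation}
Let a flat marking of $X$ be given.
\begin{enumerate}
\item The admissible subsets of $X_k$ are exactly the intersections of $X_k$ with admissible upsets of $X$.
\item Extend the marking to a valuation, and let each variable of sort $j$ denote the intersection of its value with $X_j$. If $\varphi$ has sort $k$ and $y\in X_k$, then $y\Vdash\varphi^*$ if and only if $\varphi$ is true at $y$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) If $P\subseteq X_k$ is admissible, then $X\setminus\dn(X_k\setminus P)$ is an admissible upset. It meets the antichain $X_k$ exactly in $P$. The converse is clear.

(2) We use induction on $\varphi$. Every $y'>y$ forces $\alpha_k$ and lies outside $X_k$, so it forces $\beta_k$, whereas $y$ does not. Hence $y\Vdash\varphi^*\to\beta_k$ if and only if $y\not\Vdash\varphi^*$. Also, $y\Vdash\alpha_j\to(\psi^*\vee\beta_j)$ if and only if every point of $\up y\cap X_j$ forces $\psi^*$. The other cases are trivial.
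\end{proof}

\subsection{The Axioms}

Let $p,q$ be variables of sort $1$ and, for $i\in\{0,1\}$, let $u_i$ be a variable of sort $4+i$. Put $\lrg(\psi)=\Diamond_2\Box_1\psi$ and $\sml(\psi)=\Diamond_3\Box_1{\sim}\psi$. For $i\in\{0,1\}$ consider the following formulas of sort $8$:
\begin{align*}
\varphi_{1,i}&=\Diamond_{4+i}u_i\Rightarrow\Diamond_{6+i}(\Diamond_{4+i}u_i\wedge\Diamond_{5-i}\top),\\
\varphi_{2,i}&=\Diamond_1(q\wedge{\sim}p)\Rightarrow\Box_{6+i}\big(\Diamond_{5-i}\lrg(p)\Rightarrow\Box_{4+i}\lrg(p\vee q)\big),\\
\varphi_{3,i}&=\Box_{6+i}\big(\Diamond_{5-i}(\sml(p)\wedge\sml(q))\Rightarrow\Box_{4+i}\sml(p\vee q)\big),\\
\varphi_{4,i}&=\Box_{4+i}\big(\lrg(p)\vee\sml(p)\big).
\end{align*}

\begin{definition}
The logic $\Sc$ is the extension of $\mathsf{IPC}$ by $\mathsf{bd}_6$, $\mathsf{top}$, and the sixteen \emph{scale axioms}
\[
\gamma\vee\big(\alpha_k\to(p\vee(p\to\beta_k))\big)\quad(1\leq k\leq8),\qquad\qquad \gamma\vee\varphi_{j,i}^*\quad(1\leq j\leq4,\ i\in\{0,1\}).
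\]
\end{definition}

\begin{proposition}\label{meaning}
A structure validates the scale axioms if and only if, for every point $x$, every marking of $\up x$ is flat and has a scale which is coherent over the admissible subsets of $Z$.
\end{proposition}
\begin{proof}
By (F2), and since $\gamma$ is a disjunct of each axiom, we may fix a marking of some $\up x$ and evaluate the other disjuncts at $x$, under all admissible valuations extending the marking.

Suppose that $y<y'$ both lie in $X_k$. If $p$ is an admissible upset containing $y'$ and not $y$, then $y$ forces $\alpha_k$ and refutes $p\vee(p\to\beta_k)$. Conversely, suppose that $X_k$ is an antichain and $y\Vdash\alpha_k$. Every point strictly above $y$ forces $\beta_k$, so $y$ forces $p$ or $p\to\beta_k$. Thus the first eight axioms express flatness.

Now assume that the marking is flat. By Lemma \ref{translation}, the remaining axioms say that each $\varphi_{j,i}$ is true at $x$ whenever its variables denote admissible sets. For $j=2,3,4$ this is a transcription of (S$j$), since $x$ lies below every point. It is also clear that (S1) makes $\varphi_{1,i}$ true.

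Finally suppose that $\varphi_{1,i}$ is true for all admissible values of $u_i$, and let $\ell\in X_{4+i}$. Then the set
\[
X_{6+i}\cap\dn W\cap\dn X_{5-i}
\]
is non-empty for each admissible $W\subseteq X_{4+i}$ containing $\ell$. In a frame take $W=\{\ell\}$. In an Esakia space these sets are clopen and have the finite intersection property, so they have a common point $s$. The closed set $\up s$ meets every $W$, so it contains $\ell$. In both cases $\ell$ has a predecessor.
\end{proof}

\subsection{Canonicity}

\begin{theorem}\label{canonical}
The logic $\Sc$ is canonical.
\end{theorem}
\begin{proof}
Let an Esakia space validate $\Sc$. Its underlying frame validates $\mathsf{bd}_6$ and $\mathsf{top}$, by (F3) and Lemma \ref{top}. Let $x$ be a point, let $X=\up x$, and take any marking of the underlying \emph{frame} of $X$.

The type of a point $y$ depends only on which variables hold at the points of $\up y\cap\max X$. The set $\max X$ is finite, so by (F1) each of its points lies in a clopen upset containing no other maximal point. Taking unions, we find a clopen valuation of $a_0,\dots,a_8$ which agrees with the given one on $\max X$. It assigns the same types, so it is a marking of the \emph{space} $X$ with the same sorts and the same scale.

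By Proposition \ref{meaning} this marking is flat, and its scale is coherent over the clopen subsets of the Stone space $Z=X_1$. Moreover,
\[
\cE_\ell=\rho_Z[\up\ell\cap X_2]\qquad\text{and}\qquad\cB_\ell=\rho_Z[\up\ell\cap X_3],
\]
so the scale is compact by Lemma \ref{step}. By Theorem \ref{extension} it is coherent over $\mathcal P(Z)$. Proposition \ref{meaning}, now applied to the underlying frame, shows that this frame validates the scale axioms.
\end{proof}

\subsection{Failure of Elementarity}

We turn the $n$-th counting scale of Example \ref{counting} into a finite frame $F_n$, one layer at a time. Take nine maximal points $\mu_0,\dots,\mu_8$, and add the following disjoint layers:
\begin{enumerate}
\item The layer $Y_1$ is $Z_n$.
\item The layers $Y_2$ and $Y_3$ consist of points $e_A$ and $b_A$ respectively, for $A\subseteq Z_n$. Both $e_A$ and $b_A$ lie below the elements of $A$.
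\item The layers $Y_4$ and $Y_5$ consist of the even and the odd levels respectively. The level $m$ lies below $e_A$ for $A\in\cE_m$, and below $b_A$ for $A\in\cB_m$.
\item For each pair $m'\prec m$ there is a point below $m$ and $m'$. It belongs to $Y_6$ if $m$ is even, and to $Y_7$ if $m$ is odd.
\item The layer $Y_8$ consists of a root, which lies below everything.
\end{enumerate}
Put every point of $Y_k$ below $\mu_0,\dots,\mu_k$, and take the reflexive and transitive closure. Each $Y_k$ is a non-empty antichain, and the maximal points above any of its elements are exactly $\mu_0,\dots,\mu_k$. Making $a_i$ true at $\mu_i$ alone gives the \emph{standard marking}. Its sorts are the layers $Y_k$, and its scale is the $n$-th counting scale.

\begin{lemma}\label{finite}
Each $F_n$ validates $\Sc$.
\end{lemma}
\begin{proof}
The frame has depth six and nine maximal points, so it validates $\mathsf{bd}_6$ and $\mathsf{top}$. Consider a marking of some $\up x$. Each singleton $\{i\}$ is a type, so some maximal point above $x$ forces $a_i$ and no other $a_j$. Hence $x$ lies below all nine maximal points, and is the root of $F_n$. Moreover, there is a permutation $\pi$ such that $\mu_j$ has type $\{\pi(j)\}$ for all $j$.

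The points of $Y_k$ then have type $\pi[T_k]$, and they are the only points whose type has $k+1$ elements. Since $T_k$ is a type, $\pi[T_k]=T_k$ and $X_k=Y_k$. So every marking has the same sorts and scale as the standard one, and we conclude by Example \ref{counting} and Proposition \ref{meaning}.
\end{proof}

\begin{lemma}\label{refute}
The frame $F=\prod_{\mathcal U}F_n$ does not validate $\Sc$.
\end{lemma}
\begin{proof}
By \L o\'s' theorem, the standard markings induce a marking of $F$ whose sorts are the ultraproducts of the layers. Let $\ell$ be the level of $F$ given by the sequence of levels $n\in F_n$. In the $n$-th counting scale, the members of $\cE_n$ have at least $n$ elements, and those of $\cB_n$ have more than $2^n$. So every member of $\cE_\ell\cup\cB_\ell$ has cardinality $\mathfrak c$, and there are at most $|F|=\mathfrak c$ such members. By Lemma \ref{bernstein} there is a set $P\subseteq Z$ such that both $P$ and $Z\setminus P$ meet all of them. This set is neither $\ell$-large nor $\ell$-small, so Proposition \ref{meaning} applies.
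\end{proof}

Putting these results together, we obtain:

\begin{theorem}\label{main}
The intermediate logic $\Sc$ is finitely axiomatizable, locally tabular, decidable and canonical. It is not the logic of any class of frames closed under ultraproducts, and in particular it is not elementarily determined.
\end{theorem}
\begin{proof}
Local tabularity follows from (F3). It gives the finite model property, which together with finite axiomatizability gives decidability. Canonicity is Theorem \ref{canonical}. The last statement follows from Lemmas \ref{ultra}, \ref{finite} and \ref{refute}.
\end{proof}

\begin{corollary}\label{s4}
The least modal companion $\tau\Sc$ of $\Sc$ is a finitely axiomatizable, canonical extension of $\mathsf{S4}$ which is not elementarily determined.
\end{corollary}
\begin{proof}
The logic $\tau\Sc$ is axiomatized over $\mathsf{S4}$ by the G\"odel translations of the axioms of $\Sc$. An $\mathsf{S4}$-algebra validates it if and only if its Heyting algebra of open elements validates $\Sc$. A preorder validates it if and only if its poset of clusters validates $\Sc$ \cite{CZ}. The poset of clusters of the dual space of an $\mathsf{S4}$-algebra is the Esakia dual of its open elements \cite{Esa}. So $\tau\Sc$ is canonical by Theorem \ref{canonical}. If it were the logic of an elementary class of preorders, then $\Sc$ would be the intuitionistic logic of that class, which Lemmas \ref{ultra}, \ref{finite} and \ref{refute} exclude.
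\end{proof}

\section{Logics of Depth Three}\label{depth}

A rooted frame of depth at most two is a root with a set of maximal points above it. The finite ones form a chain under p-morphic images. So by (F3), a consistent logic containing $\mathsf{bd}_2$ is the logic of one finite frame or of all frames of depth at most two, and is elementarily determined. In this section we show that, if infinitely many axioms are allowed, both implications from the introduction are strict already at depth three. Here a single Vietoris step is enough.

\subsection{Hypergraphs}

A \emph{hypergraph} $H=(Z,\cH)$ is a non-empty set of vertices with a family of subsets, the edges, each having at least two elements. If $c$ maps $Z$ onto a finite set, the \emph{image} $cH$ has vertex set $c[Z]$, and its edges are those sets $c[A]$, for $A\in\cH$, which have at least two elements. An image of an image is an image.

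A point $x$ of depth three determines a hypergraph $H_x=(Z_x,\cH_x)$. Here $Z_x=\max(\up x)$, and the edges are those sets $\rho(y)=\up y\cap Z_x$, for $y>x$, which have at least two elements. Conversely, a hypergraph $H$ with an edge determines a frame $F(H)$, consisting of a root, the edges and the vertices, with each edge below its elements. The hypergraph of its root is $H$.

\begin{definition}
Let $\cC$ be a class of finite hypergraphs closed under images. The logic $L_\cC$ is axiomatized by $\mathsf{bd}_3$ and the formulas $\chi(F)$, where $F$ is a finite frame with a root of depth three whose hypergraph is not in $\cC$.
\end{definition}

\begin{lemma}\label{dictionary}
Let $X$ be a structure validating $\mathsf{bd}_3$.
\begin{enumerate}
\item If $X$ is an Esakia space and $x$ has depth three, then $\cH_x\cup\{\{z\}: z\in Z_x\}$ is closed in $\Viet(Z_x)$.
\item $X$ validates $L_\cC$ if and only if $cH_x\in\cC$ for every point $x$ of depth three and every admissible map $c$ from $Z_x$ onto a finite set.
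\end{enumerate}
\end{lemma}
\begin{proof}
Let $x$ have depth three, and work in $\up x$. There is a non-empty admissible set $W$ of points of depth two, because in the Esakia case $Z_x\cup\{x\}$ is closed. Then $\{x\}=\dn W\setminus W$ is admissible. The family in (1) is $\rho[\up x\setminus\{x\}]$, so it is closed by Lemma \ref{step}.

For (2), by (F4) it suffices to show that the admissible images of $H_x$ are, up to isomorphism, the hypergraphs of the finite frames of depth three onto which $\up x$ maps by an admissible p-morphism. (A point of smaller depth has no such p-morphism.)

Let $f$ be such a p-morphism onto $F$, and let $c$ be its restriction to $Z_x$. Since p-morphisms do not increase depth, only $x$ is sent to the root. The set of maximal points above $f(y)$ is $c[\rho(y)]$. So the hypergraph of $F$ is $cH_x$.

Conversely, let $c$ be admissible. For $y>x$ put $f(y)=(c[\rho(y)],\epsilon)$, where $\epsilon=1$ if $y\in W$ or $|c[\rho(y)]|\geq2$, and $\epsilon=0$ otherwise. Order these pairs by putting $(S,1)<(\{k\},0)$ when $k\in S$, and send $x$ to a new root. Then $f$ is a p-morphism onto a finite frame, which has depth three because $W\neq\emptyset$. It is admissible by Lemma \ref{step}, and the hypergraph of its range is $cH_x$.
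\end{proof}

\subsection{Canonicity without Elementarity}

Call a vertex $u$ a \emph{centre} of a hypergraph if $\{u,v\}$ is an edge for every vertex $v\neq u$. If $u$ is a centre of $H$, then $c(u)$ is a centre of $cH$. Let $\cC_1$ be the class of finite hypergraphs $(Z,\cH)$ such that every image with at most $\sqrt{|Z|}$ vertices has a centre. This class is closed under images.

\begin{theorem}\label{three}
The logic $L_{\cC_1}$ is canonical and is not elementarily determined.
\end{theorem}
\begin{proof}
Let $x$ be a point of depth three in an Esakia space validating $L_{\cC_1}$. By Lemma \ref{dictionary}(2), for canonicity we must show that every image of $H_x$ lies in $\cC_1$. If $Z_x$ is finite, every map on it is continuous and we are done. So let $Z_x$ be infinite.

A continuous map $c$ from $Z_x$ onto $k$ elements can be refined to a continuous map onto at least $k^2$ elements. Hence $cH_x$ has a centre. The clopen sets
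\[
\{u\in Z_x: c(u)\text{ is a centre of }cH_x\}
\]
are thus non-empty, and they decrease under refinement, so they have a common point $u$. Let $v\neq u$. For every continuous $c$ separating $u$ from $v$, there is an edge $A$ with $c[A]=c[\{u,v\}]$. So $\{u,v\}$ lies in the closure of $\cH_x$, and is an edge by Lemma \ref{dictionary}(1). Thus $H_x$ has a centre, and all its images lie in $\cC_1$.

For $n\geq2$, let $H^n$ have $n^2$ vertices and all $n$-element sets as edges. A map onto at most $n$ elements has a fibre with at least $n$ points. Taking $n-1$ points of this fibre and one point of any other, we see that the image has a centre. So $H^n\in\cC_1$, and $F(H^n)$ validates $L_{\cC_1}$.

The hypergraph of the root of $\prod_{\mathcal U}F(H^n)$ has at most $\mathfrak c$ edges, each of cardinality $\mathfrak c$. By Lemma \ref{bernstein} its vertices can be split into three classes, each meeting every edge. The resulting image has no two-element edge, and so no centre. Refining this partition to nine classes gives an image outside $\cC_1$. Lemmas \ref{dictionary}(2) and \ref{ultra} finish the proof.
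\end{proof}

\subsection{Strong Completeness without Canonicity}

Consider the following property of a hypergraph $(Z,\cH)$:
\begin{equation}\tag{$*$}
\text{if }Z=A\cup A'\text{ and }|A|,|A'|\geq2,\text{ then }A\in\cH\text{ or }A'\in\cH.
\end{equation}
By taking preimages we see that $(*)$ passes to images. Let $\cC_2$ be the class of finite hypergraphs satisfying $(*)$.

\begin{theorem}\label{strong}
The logic $L_{\cC_2}$ is strongly Kripke complete and is not canonical.
\end{theorem}
\begin{proof}
Let $Z$ be the Cantor space with its usual probability measure, and let $\cH$ be the family of closed sets of measure at least $1/2$. A closed set of smaller measure lies in a clopen set of measure less than $1/2$, so $\cH$ is closed in $\Viet(Z)$. Give $F(Z,\cH)$ the topology of the disjoint sum of $Z$, $\cH$ and the root. Principal upsets are closed. The downset of a non-empty clopen set $U$ consists of $U$, the root and $\cH\cap\langle U\cap Z\rangle$, so it is clopen. Hence we have an Esakia space.

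If two clopen sets cover $Z$, one of them is an edge. So all continuous images satisfy $(*)$, and the space validates $L_{\cC_2}$. On the other hand, there are $\mathfrak c$ edges, each of cardinality $\mathfrak c$. By Lemma \ref{bernstein} there is an image with four vertices whose only edge is the whole set. This image fails $(*)$, so the underlying frame does not validate $L_{\cC_2}$.

Now suppose that $\varphi$ does not follow from $\Gamma$ in $L_{\cC_2}$. By duality there are an Esakia space $X=\up x$ validating $L_{\cC_2}$ and a clopen valuation under which $x$ forces $\Gamma$ and refutes $\varphi$. If $x$ has depth at most two, the underlying frame validates $L_{\cC_2}$ and we are done. So let $x$ have depth three.

First, $H_x$ satisfies $(*)$ for \emph{closed} sets $A,A'$. Otherwise neither set lies in the closed family of Lemma \ref{dictionary}(1). So for a sufficiently fine continuous $c$, neither $c[A]$ nor $c[A']$ is a singleton or an edge of $cH_x$. This contradicts $cH_x\in\cC_2$.

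We enlarge the frame as follows. For each point $y$ of depth two and each dense subset $D$ of $\rho(y)$, add a point $y_D$ above $x$ and below the elements of $D$. Let it force the same variables as $y$. In the new frame, the edges of the root are the sets with at least two elements whose closure lies in $\cH_x$. By the previous paragraph this hypergraph satisfies $(*)$, so the new frame validates $L_{\cC_2}$.

Finally, we show by induction on formulas that the old points keep their truth values and that $y_D$ agrees with $y$. Only an implication $\psi\to\theta$ needs comment. The upsets of the old points other than $x$ are unchanged. The maximal points forcing $\psi\to\theta$ form a closed set, which contains $D$ if and only if it contains $\rho(y)$. Since $y_D$ and $y$ agree on $\psi$ and $\theta$, they therefore agree on $\psi\to\theta$. At the root, each new successor agrees with an old one on $\psi$ and $\theta$, so nothing changes there either. Hence $x$ still forces $\Gamma$ and refutes $\varphi$.
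\end{proof}

\section{Conclusions and Further Research}\label{concl}

We have shown that elementary determination, canonicity and strong Kripke completeness are three different properties of intermediate logics. They differ already at depth three, and the first two differ for finitely axiomatizable logics. In algebraic terms, there is a finitely based, locally finite variety of Heyting algebras which is closed under canonical extensions, but is not generated by the upset algebras of any elementary class of posets.

The two logics of Section \ref{depth} are given by infinitely many axioms. We do not know the least depth of a finitely axiomatizable counterexample to the converse of Fine's theorem; our results place it between three and six. Nor do we know whether a finitely axiomatizable intermediate logic can be strongly complete without being canonical.

All our arguments need arbitrarily wide frames, since they use every subset of a layer as a value of a variable. It would be interesting to know whether the converse of Fine's theorem holds for intermediate logics of finite width.

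\end{document}
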